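\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ee}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\diver}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Steiner symmetrization for anisotropic quasilinear equations\\ via a single test function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the mass comparison theorem of Brock, D\'iaz, Ferone, G\'omez-Castro and Mercaldo for the equation $-\diver_x(a(|\nabla_x u|)\nabla_x u)-u_{yy}=f$ under Steiner symmetrization in $x$. The problem is tested with one function $\varphi$, and the symmetrized problem with $\varphi^\#$. On each section, $\varphi$ is built from the concave envelope of the difference of the two masses. The proof works directly with the finite-energy solutions, so it needs no discretized or regularized problem and no regularity theory. Its only inputs from symmetrization are the Hardy--Littlewood and P\'olya--Szeg\H{o} inequalities.
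\end{abstract}

\section*{Introduction}

This note is about comparison by symmetrization for anisotropic problems modelled on
\begin{equation}\label{eq:model}
\begin{cases}
-\diver_x(|\nabla_x u|^{p-2}\nabla_x u)-u_{yy}=f&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Except in the last section, $\Omega=\Omega_1\times(0,1)$, where $\Omega_1\subset\RR^n$ is a bounded open set with Lipschitz boundary.

When $y$ is absent, Talenti's theorems \cite{T76,T79} bound the rearranged solution pointwise by the solution of a radial problem. When only some of the variables are symmetrized, one compares masses on each section instead. For linear equations this was done by Alvino, Trombetti, D\'iaz and Lions \cite{ADTL}; see \cite{BS} for an approach by polarization. Brock, Chiacchio, Ferone and Mercaldo \cite{BCFM} found a shorter proof for the Laplacian. It reduces to smooth solutions and ends with a duality argument, which depends on linearity.

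The nonlinear problem \eqref{eq:model} was settled by Brock, D\'iaz, Ferone, G\'omez-Castro and Mercaldo \cite{BDFGM}. They regularize the operator and the datum, and replace $u_{yy}$ by finite differences. The Cianchi--Maz'ya regularity theorems allow them to rearrange the resulting system, for which they prove a comparison principle by $T$-accretivity in $L^\infty$. Four passages to the limit then lead back to the original equation. This is the proof against which we measure ours. (The subject is continued in \cite{DFM}, whose text we have not been able to consult.) Our purpose is to show that all these stages can be replaced by the choice of one test function.

We fix some notation. Every function is extended by zero outside its domain. For $0\le w\in L^2(\RR^n)$, the distribution function, the decreasing rearrangement and the Schwarz symmetrization are
\[
\mu_w(t)=|\{w>t\}|,\qquad w^*(s)=\inf\{t\ge0:\mu_w(t)\le s\},\qquad w^\star(x)=w^*(\omega_n|x|^n),
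\]
where $s>0$ and $\omega_n$ is the volume of the unit ball. If $w$ also depends on $y$, we put $w^*(\cdot,y)=w(\cdot,y)^*$, and the Steiner symmetrization is $w^\#(\cdot,y)=w(\cdot,y)^\star$. The set $\Omega^\#$ is obtained from $\Omega$ by replacing each section $\{x:(x,y)\in\Omega\}$ with the centred open ball of equal volume. For functions on $\RR^n$ we write $w\prec z$ if $\int_0^s w^*\le\int_0^s z^*$ for all $s$.

To prove $u\le v$ one usually tests with $(u-v)_+$, the part of $u$ that must be removed to bring it below $v$. We test with the part that must be removed to bring it below $v$ for the relation $\prec$. The ingredients have the following origins.
\begin{itemize}
\item Testing with the difference between a function and its projection onto a convex set is the idea behind the invariance criteria of Brezis \cite{Br}, Ouhabaz \cite{Ou} and Barth\'elemy \cite{Ba}.
\item The concave envelope construction is familiar from isotonic regression. The form used here is the analogue for $\prec$ of the formula of Alfonsi, Corbetta and Jourdain \cite[Section 2.2]{ACJ} for projections in the convex order on the line. That such projections are given by monotone $1$-Lipschitz maps is also known; see \cite{ACJ,BBP} and the earlier work \cite{GRSST}.
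\item Test functions whose level sets are level sets of $u$ appear in \cite{BCFM}. So do the use of the Hardy--Littlewood inequality on increments in $y$, and the use of a weighted P\'olya--Szeg\H{o} inequality for Lipschitz functions of $u$.
\end{itemize}
What appears to be new is that this projection gives the right sign both to the nonlinear term in $x$ and to the linear term in $y$. All the properties of it that we need are proved below.

\section{Main result and plan of the proof}

As in \cite{BDFGM}, we consider the problem
\begin{equation}\tag{P}\label{P}
-\diver_x\big(a(|\nabla_x u|)\nabla_x u\big)-u_{yy}=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
and its symmetrized version
\begin{equation}\tag{P$^\#$}\label{Ps}
-\diver_x\big(a(|\nabla_x v|)\nabla_x v\big)-v_{yy}=f^\#\ \text{ in }\Omega^\#,\qquad v=0\ \text{ on }\partial\Omega^\#.
\end{equation}
Here $a:(0,\infty)\to(0,\infty)$. Put $\beta(t)=ta(t)$, $\beta(0)=0$, $A(t)=t\beta(t)$ and $B(t)=\int_0^t\beta$. The hypotheses are that, for some $p>1$ and $C_1,C_2>0$,
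\begin{gather}
\beta\text{ is non-decreasing},\tag{H$_1$}\label{H1}\\
A\text{ is convex},\qquad A(t)\ge C_1(t^p-1),\qquad \beta(t)\le C_2(t^{p-1}+1).\tag{H$_2$}\label{H2}
\end{gather}
They imply that $B$ is convex, that $A(t/2)\le B(t)\le A(t)$, and that $\beta(t)=A(t)/t$ is continuous for $t>0$. The energy space
\[
X^p(\Omega)=\{w\in W^{1,1}_0(\Omega):\ |\nabla_x w|\in L^p(\Omega),\ w_y\in L^2(\Omega)\}
\]
lies in $L^2(\Omega)$ by Poincar\'e's inequality in $y$. For $f\in L^2(\Omega)$, the weak solution of \eqref{P} is the unique minimizer in $X^p(\Omega)$ of the coercive and strictly convex functional
\[
J(w)=\int\Big(B(|\nabla_x w|)+\tfrac12w_y^2-fw\Big)\,dx\,dy .
\]
We use only this characterization, which also covers a jump of $\beta$ at $0$. The functional of \eqref{Ps} is denoted by $J^\#$.

\begin{theorem}\label{thm:main}
Assume \eqref{H1}, \eqref{H2} and $0\le f\in L^2(\Omega)$. The weak solutions $u\in X^p(\Omega)$ of \eqref{P} and $v\in X^p(\Omega^\#)$ of \eqref{Ps} satisfy, for a.e.\ $y\in(0,1)$,
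\begin{equation}\label{eq:aim}
\int_0^s u^*(\sigma,y)\,d\sigma\le\int_0^s v^*(\sigma,y)\,d\sigma\qquad\text{for all }s\in[0,|\Omega_1|].
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.1]{BDFGM}, where $f\in L^{\max\{2,p\}}(\Omega)$.

In Section~\ref{sec:excess} we work on a single section. We construct the \emph{excess} $\varphi$ of $u$ over $v$ and prove one inequality for each term of the operator. In Section~\ref{sec:proof} we compare $u$ with $u-\ee\varphi$ and $v$ with $v+\ee\varphi^\#$. This yields $\int\varphi_y^2\le0$, so the excess vanishes and \eqref{eq:aim} follows. Section~\ref{sec:ext} lists some extensions.

\section{The excess on a single section}\label{sec:excess}

In this section functions depend on $x$ only, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\RR^n)$. Let $\cS$ be the set of non-negative, compactly supported functions in $W^{1,p}(\RR^n)\cap L^2(\RR^n)$.

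\begin{proposition}\label{prop:excess}
To every pair $u,v\in\cS$ with $v=v^\star$ one can assign a non-decreasing $1$-Lipschitz function $\theta$ on $[0,\infty)$, with $\theta(0)=0$, so that the excess $\varphi=\theta(u)$ has the following properties.
\begin{enumerate}[\rm(a)]
\item $\int_0^s(u^*-v^*)\le\int_0^s\varphi^*$ for all $s\ge0$.
\item For $0<\ee\le1$,
\begin{equation}\label{eq:x}
\int_{\RR^n}\Big(B(|\nabla(v+\ee\varphi^\star)|)-B(|\nabla v|)\Big)\,dx\le\ee\int_{\RR^n}\beta(|\nabla u|)\,|\nabla\varphi|\,dx .
\end{equation}
\item The excesses $\varphi_1,\varphi_2$ of two pairs $(u_1,v_1)$, $(u_2,v_2)$ satisfy
\begin{equation}\label{eq:y}
\|\varphi_1-\varphi_2\|^2\le\langle u_1-u_2,\varphi_1-\varphi_2\rangle-\langle v_1-v_2,\varphi_1^\star-\varphi_2^\star\rangle,
\end{equation}
and consequently
\begin{equation}\label{eq:lip}
\|\varphi_1-\varphi_2\|\le\|u_1-u_2\|+\|v_1-v_2\|.
\end{equation}
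\end{enumerate}
\end{proposition}

\subsection{Classical facts on Schwarz symmetrization}

The following facts can be found in \cite{Bae,BS}. The functions $w$, $w^*$ and $w^\star$ are equimeasurable, and $\{w^*>t\}=(0,\mu_w(t))$. If $\theta$ is continuous and non-decreasing with $\theta(0)=0$, then $\theta(w)^*=\theta(w^*)$. For non-negative $w,z\in L^2(\RR^n)$ we have the Hardy--Littlewood inequality, in the two equivalent forms
\begin{equation}\tag{HL}\label{HL}
\langle w,z\rangle\le\langle w^\star,z^\star\rangle=\int_0^\infty w^*z^*\,ds,\qquad\quad\|w^\star-z^\star\|\le\|w-z\|.
\end{equation}
If $w\in\cS$, then $w^\star\in\cS$, and the P\'olya--Szeg\H{o} inequality
\begin{equation}\tag{PS}\label{PS}
\int_{\RR^n}G(|\nabla w^\star|)\,dx\le\int_{\RR^n}G(|\nabla w|)\,dx
\end{equation}
holds for every convex $G:[0,\infty)\to[0,\infty)$ with $G(0)=0$. In particular $w^*$, being the monotone profile of a radial Sobolev function, is continuous on $(0,\infty)$.

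We also use two basic properties of Sobolev functions \cite{Z}. Their gradients agree a.e.\ on any set where the functions agree. And $\nabla\theta(w)=\theta'(w)\nabla w$ a.e.\ if $\theta$ is Lipschitz, where $\theta'$ is any Borel representative of the derivative.

It is well known that \eqref{PS} can be localized in the levels. We include the argument.

\begin{lemma}\label{lem:PS}
If $u\in\cS$ and $g:[0,\infty)\to[0,1]$ is a Borel function, then
\[
\int_{\RR^n}g(u^\star)A(|\nabla u^\star|)\,dx\le\int_{\RR^n}g(u)A(|\nabla u|)\,dx .
\]
\end{lemma}

\begin{proof}
The two sides are the integrals of $g$ against two finite Borel measures on $(0,\infty)$. Applied to $w=\min\{(u-t_1)_+,t_2-t_1\}$, inequality \eqref{PS} says that the first measure is at most the second on each interval $(t_1,t_2)$. The same then holds on open sets and, by outer regularity, on Borel sets.
\end{proof}

\subsection{Proof of Proposition \ref{prop:excess}}

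\paragraph{Step 1. The concave envelope.}
The function
\[
W(s)=\int_0^s(u^*-v^*)\,d\sigma
\]
is continuous on $[0,\infty)$, of class $C^1$ on $(0,\infty)$, and constant for large $s$. Let $\Gamma$ be its least concave majorant on $[0,\infty)$, and let $C=\{s>0:\Gamma(s)=W(s)\}$.

Since $\Gamma$ is concave and $W\le\Gamma\le\max W$, it is non-decreasing and equals $\max W$ for large $s$. It is continuous at $0$, with $\Gamma(0)=0$, because for each $\delta>0$ some line $\delta+Ks$ lies above $W$. Near a point $s>0$ outside $C$ it is affine, since otherwise a short chord would give a smaller concave majorant. At a point of $C$ it is squeezed between $W$ and a supporting line, so it is differentiable there with $\Gamma'=W'$.

Thus $h=\Gamma'$ exists on all of $(0,\infty)$. As the derivative of a differentiable concave function, $h$ is continuous and non-increasing. It vanishes for large $s$, and
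\begin{equation}\label{eq:h}
h=u^*-v^*\ \text{ on }C,\qquad h\text{ is locally constant on the open set }(0,\infty)\setminus C .
\end{equation}

\paragraph{Step 2. Definition of $\theta$ and proof of (a).}
We claim that
\begin{equation}\label{eq:incr}
0\le h(s)-h(s')\le u^*(s)-u^*(s')\qquad\text{for }0<s<s'.
\end{equation}
If $[s,s']$ does not meet $C$, then $h(s)=h(s')$. Otherwise let $c\le c'$ be the first and last points of $C$ in $[s,s']$. By \eqref{eq:h} and the monotonicity of $u^*$ and $v^*$,
\[
h(s)-h(s')=h(c)-h(c')=\big(u^*(c)-u^*(c')\big)-\big(v^*(c)-v^*(c')\big)\le u^*(s)-u^*(s').
\]
By \eqref{eq:incr}, the formula $\theta(u^*(s))=h(s)$ defines a non-decreasing $1$-Lipschitz function on the range of $u^*$. This range is an interval containing $0$, and $\theta(0)=0$. If the range is bounded, we continue $\theta$ by a constant. We choose $\theta'$ with values in $[0,1]$.

Set $\varphi=\theta(u)$. Both $\theta(t)$ and $t-\theta(t)$ are non-decreasing, so
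\begin{equation}\label{eq:rearr}
\varphi^*=h,\qquad\varphi^\star=\theta(u^\star),\qquad(u-\varphi)^*=u^*-h .
\end{equation}
Property (a) is now the inequality $W\le\Gamma$.

\paragraph{Step 3. Proof of (b).}
Let $E=\{x:\omega_n|x|^n\in C\}$. By \eqref{eq:h}, $\nabla\varphi^\star=0$ a.e.\ outside $E$, so the integrand on the left of \eqref{eq:x} vanishes there. On $E$ we have $v=u^\star-\varphi^\star$. Hence, a.e.\ in $E$,
\[
\nabla\varphi^\star=\theta'(u^\star)\nabla u^\star,\qquad\nabla v=(1-\theta'(u^\star))\nabla u^\star,\qquad\text{so}\qquad|\nabla v|+|\nabla\varphi^\star|=|\nabla u^\star| .
\]
As $\beta$ is non-decreasing and $\ee\le1$, it follows that a.e.\ in $E$
\[
B(|\nabla(v+\ee\varphi^\star)|)-B(|\nabla v|)\le\ee\,\beta(|\nabla u^\star|)\,|\nabla\varphi^\star|=\ee\,\theta'(u^\star)A(|\nabla u^\star|).
\]
Integrate and apply Lemma~\ref{lem:PS} with $g=\theta'$. Since $\theta'(u)A(|\nabla u|)=\beta(|\nabla u|)|\nabla\varphi|$, we obtain \eqref{eq:x}.

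\paragraph{Step 4. Proof of (c).}
Let $0\le\eta\in L^2(\RR^n)$. By \eqref{HL}, \eqref{eq:rearr} and the layer-cake formula for $\eta^*$,
\begin{equation}\label{eq:proj}
\langle u-\varphi,\eta\rangle-\langle v,\eta^\star\rangle\le\int_0^\infty(u^*-v^*-h)\,\eta^*\,ds=\int_0^\infty(W-\Gamma)(\mu_\eta(t))\,dt\le0 .
\end{equation}
For $\eta=\varphi$ both inequalities are equalities. For the first, this is because $(u-\varphi)\varphi$ is a function of $u$, and $u$ is equimeasurable with $u^*$. For the second, note that $\mu_\varphi(t)$ is either $0$ or the right endpoint of the interval $\{h>t\}$. In the latter case $h$ is not constant near $\mu_\varphi(t)$, so $\mu_\varphi(t)\in C$. In both cases $W=\Gamma$ at $\mu_\varphi(t)$.

For the pair $(u_1,v_1)$, subtract the inequality for $\eta=\varphi_2$ from the equality for $\eta=\varphi_1$:
\[
\langle u_1-\varphi_1,\varphi_1-\varphi_2\rangle\ge\langle v_1,\varphi_1^\star-\varphi_2^\star\rangle .
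\]
Adding the same inequality with the indices exchanged gives \eqref{eq:y}. The Cauchy--Schwarz inequality and the second form of \eqref{HL} then give \eqref{eq:lip}.\qed

\section{Proof of the mass comparison: Theorem \ref{thm:main}}\label{sec:proof}

Integrals are now taken over $\RR^{n+1}$, and $D_\tau w(x,y)=(w(x,y+\tau)-w(x,y))/\tau$. We use the standard description of Sobolev functions by sections and difference quotients \cite{Z}. Since $\Omega$ is Lipschitz, a function $w\in L^2(\RR^{n+1})$ vanishing outside $\Omega$ belongs to $X^p(\Omega)$ exactly when
\begin{itemize}
\item $w(\cdot,y)\in W^{1,p}(\RR^n)$ for a.e.\ $y$, with $\int|\nabla_x w|^p<\infty$, and
\item $D_\tau w$ is bounded in $L^2(\RR^{n+1})$ as $\tau\to0$.
\end{itemize}
In that case $D_\tau w\to w_y$ strongly in $L^2$. The same applies to $\Omega^\#$.

\paragraph{Step 1. Sign and symmetry.}
Since $f\ge0$, we have $J(|u|)\le J(u)$, so $u\ge0$ by uniqueness. Likewise $v\ge0$.

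Let $0\le w\in X^p(\Omega)$. Using \eqref{PS} and \eqref{HL} on the sections and integrating in $y$, we get
\[
\int G(|\nabla_x w^\#|)\le\int G(|\nabla_x w|),\qquad\int|D_\tau(w^\#)|^2\le\int|D_\tau w|^2,\qquad\int fw\le\int f^\#w^\#,
\]
for $G(t)=t^p$ and for $G=B$. Hence $w^\#\in X^p(\Omega^\#)$ and $J^\#(w^\#)\le J(w)$. With $\Omega^\#,f^\#,v$ in place of $\Omega,f,w$, this reads $J^\#(v^\#)\le J^\#(v)$. Therefore $v=v^\#$.

\paragraph{Step 2. The test function.}
For a.e.\ $y\in\RR$, Proposition~\ref{prop:excess} applies to the pair $u(\cdot,y),v(\cdot,y)$. Let $\varphi(\cdot,y)$ be its excess. By \eqref{eq:lip} the excess depends continuously on the pair in $L^2(\RR^n)$. So $y\mapsto\varphi(\cdot,y)$ is measurable with values in $L^2(\RR^n)$, and $\varphi$ has a jointly measurable representative. Since $0\le\theta'\le1$ on each section,
\begin{equation}\label{eq:chain}
0\le\varphi\le u,\qquad|\nabla_x\varphi|\le|\nabla_x u|,\qquad|\nabla_x(u-\ee\varphi)|=|\nabla_x u|-\ee|\nabla_x\varphi|\quad(0<\ee\le1).
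\end{equation}
Moreover, \eqref{eq:lip} gives $\|D_\tau\varphi\|_{L^2}\le\|D_\tau u\|_{L^2}+\|D_\tau v\|_{L^2}$. Thus $\varphi\in X^p(\Omega)$, and $\varphi^\#\in X^p(\Omega^\#)$ by Step~1.

Apply \eqref{eq:y} to the sections at heights $y+\tau$ and $y$, divide by $\tau^2$, integrate in $y$ and let $\tau\to0$. The result is
\begin{equation}\label{eq:yy}
\int\varphi_y^2\le\int u_y\varphi_y-\int v_y(\varphi^\#)_y .
\end{equation}

\paragraph{Step 3. Testing the two problems.}
Put $I=\int\beta(|\nabla_x u|)|\nabla_x\varphi|$, so that $I\le\int A(|\nabla_x u|)<\infty$. By \eqref{eq:chain}, the quotient
\[
\frac{B(|\nabla_x u|)-B(|\nabla_x(u-\ee\varphi)|)}{\ee}
\]
lies between $0$ and $A(|\nabla_x u|)$. As $\ee\downarrow0$ it tends to $\beta(|\nabla_x u|)|\nabla_x\varphi|$, because $\beta$ is continuous on $(0,\infty)$ and both expressions vanish where $\nabla_x u=0$. Dividing $J(u)-J(u-\ee\varphi)\le0$ by $\ee$, we obtain by dominated convergence
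\begin{equation}\label{eq:testu}
I+\int u_y\varphi_y\le\int f\varphi .
\end{equation}
Next divide $J^\#(v+\ee\varphi^\#)-J^\#(v)\ge0$ by $\ee$. By \eqref{eq:x}, the terms containing $B$ contribute at most $I$. Letting $\ee\downarrow0$,
\begin{equation}\label{eq:testv}
I+\int v_y(\varphi^\#)_y\ge\int f^\#\varphi^\# .
\end{equation}
Subtract \eqref{eq:testv} from \eqref{eq:testu}, and use \eqref{eq:yy} and \eqref{HL}:
\[
\int\varphi_y^2\le\int f\varphi-\int f^\#\varphi^\#\le0 .
\]
Since $\varphi$ has compact support, $\varphi=0$. Proposition~\ref{prop:excess}(a) now gives \eqref{eq:aim} for a.e.\ $y$.\qed

\section{Extensions and an open problem}\label{sec:ext}

The proof covers some further situations with little change. The first two are among those proposed in the last section of \cite{BDFGM}.

\begin{enumerate}
\item \emph{Several $y$ variables and general domains.} The comparison holds for any bounded open set $\Omega\subset\RR^n\times\RR^m$, $m\ge1$, with $\Delta_y u$ in place of $u_{yy}$. One takes difference quotients in each $y_i$ and sums \eqref{eq:yy} over $i$. The shape of $\Omega$ was used only to check the boundary conditions for $w^\#$ and $\varphi$. In general these follow from two standard facts. Steiner symmetrization maps non-negative functions of $W^{1,1}_0(\Omega)$ into $W^{1,1}_0(\Omega^\#)$ (see \cite{BS} and \cite[Section 2]{BCFM}). And a function $\varphi\in W^{1,1}(\Omega)$ with $0\le\varphi\le u\in W^{1,1}_0(\Omega)$ belongs to $W^{1,1}_0(\Omega)$.

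\item \emph{A linear zero order term.} One may add $cu$ and $cv$ to the two equations, where $c\ge0$ is a constant. The left side of the final inequality gains $c\int(u\varphi-v\varphi^\#)$. By the equality case of \eqref{eq:proj}, this is $c\int\varphi^2\ge0$.

\item \emph{Other fluxes in $x$.} Suppose that $0\le u\in X^p(\Omega)$ satisfies $-\diver_x F-u_{yy}=f$ against test functions in $X^p(\Omega)$, where $F\in L^{p/(p-1)}(\Omega)^n$ and $F\cdot\nabla_x u\ge A(|\nabla_x u|)$. Since $\nabla_x\varphi$ is a non-negative multiple of $\nabla_x u$, testing with $\varphi$ gives \eqref{eq:testu}. So \eqref{eq:aim} holds for such $u$ as well.
\end{enumerate}

Inequality \eqref{eq:y} relies on the scalar product of $L^2(\RR^n)$, and this is why the diffusion in $y$ has to be linear. The case of an operator that is also nonlinear in $y$, raised in \cite{BDFGM}, is not settled by this argument.

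\begin{thebibliography}{99}

\bibitem{ACJ} A.~Alfonsi, J.~Corbetta and B.~Jourdain. Sampling of probability measures in the convex order by Wasserstein projection. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 56 (2020), 1706--1729. arXiv:1709.05287.

\bibitem{ADTL} A.~Alvino, G.~Trombetti, J.~I.~D\'iaz and P.-L.~Lions. Elliptic equations and Steiner symmetrization. \emph{Comm. Pure Appl. Math.} 49 (1996), 217--236.

\bibitem{BBP} J.~Backhoff-Veraguas, M.~Beiglb\"ock and G.~Pammer. Weak monotone rearrangement on the line. \emph{Electron. Commun. Probab.} 25 (2020). arXiv:1902.05763.

\bibitem{Bae} A.~Baernstein II. \emph{Symmetrization in Analysis}. Cambridge University Press, 2019.

\bibitem{Ba} L.~Barth\'elemy. Invariance d'un convexe ferm\'e par un semi-groupe associ\'e \`a une forme non-lin\'eaire. \emph{Abstr. Appl. Anal.} 1 (1996), 237--262.

\bibitem{Br} H.~Brezis. \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland, 1973.

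\bibitem{BCFM} F.~Brock, F.~Chiacchio, A.~Ferone and A.~Mercaldo. New P\'olya--Szeg\"o-type inequalities and an alternative approach to comparison results for PDE's. \emph{Adv. Math.} 336 (2018), 316--334. arXiv:1704.01898.

\bibitem{BDFGM} F.~Brock, J.~I.~D\'iaz, A.~Ferone, D.~G\'omez-Castro and A.~Mercaldo. Steiner symmetrization for anisotropic quasilinear equations via partial discretization. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 38 (2021), 347--368. arXiv:1912.02080.

\bibitem{BS} F.~Brock and A.~Yu.~Solynin. An approach to symmetrization via polarization. \emph{Trans. Amer. Math. Soc.} 352 (2000), 1759--1796.

\bibitem{DFM} J.~I.~D\'iaz, A.~Ferone and A.~Mercaldo. Article in \emph{J. Math. Anal. Appl.} (2024), as cited in A.~Mercaldo, \emph{Comparison results for elliptic equations via Steiner symmetrization}, lecture at Women in Mathematics, Palermo, February 2025.

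\bibitem{GRSST} N.~Gozlan, C.~Roberto, P.-M.~Samson, Y.~Shu and P.~Tetali. Characterization of a class of weak transport-entropy inequalities on the line. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 54 (2018), 1667--1693.

\bibitem{Ou} E.~M.~Ouhabaz. Invariance of closed convex sets and domination criteria for semigroups. \emph{Potential Anal.} 5 (1996), 611--625.

\bibitem{T76} G.~Talenti. Elliptic equations and rearrangements. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 3 (1976), 697--718.

\bibitem{T79} G.~Talenti. Nonlinear elliptic equations, rearrangements of functions and Orlicz spaces. \emph{Ann. Mat. Pura Appl. (4)} 120 (1979), 159--184.

\bibitem{Z} W.~P.~Ziemer. \emph{Weakly Differentiable Functions}. Springer, 1989.

\end{thebibliography}

\end{document}
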